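\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\def\rn{\mathbb R^n}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\def\dist{\operatorname{dist}}
\def\codim{\operatorname{codim}}
\def\Cov{\operatorname{Cov}}
\def\Var{\operatorname{Var}}
\def\Ent{\operatorname{Ent}}
\def\cyl{\mathrm{cyl}}
\numberwithin{equation}{section}

\begin{document}

\title[Reduction to cylinders]
{Isoperimetric and higher-order Sobolev inequalities\\ for log-concave measures: reduction to cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Isoperimetric inequalities in a convex domain, or for an arbitrary log-concave measure, are shown to follow from their validity for round cylinders, at the cost of an absolute constant. The result applies to every profile of the form $s\sqrt{A(\log 1/s)}$ with $A$ convex and non-decreasing, and is uniform in the dimension, the measure, the profile and the volume. It extends the Kannan--Lov\'asz--Simonovits theorem to inequalities which half-spaces cannot detect. It rests on a functional principle: an entropy--energy inequality that holds for Gaussian functions of the distance to an affine subspace holds for all functions, with the same defect and an absolute multiple of the energy coefficient. As a consequence, Sobolev inequalities of Faber--Krahn type of any order, tested on cylindrical functions alone, imply the corresponding isoperimetric inequality with a constant depending only on the order.
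\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

Since the work of Maz'ya and of Federer and Fleming, first-order Sobolev inequalities have been understood as functional forms of isoperimetric inequalities \cite{Ma}. Cianchi, Pick and Slav\'ikov\'a \cite{CPS} showed that a lower bound for the isoperimetric function yields Sobolev embeddings of every order, for all rearrangement-invariant norms. Their theory takes this lower bound as its input. Two questions remain: how to find the bound, and whether a higher-order inequality gives it back.

For convex domains and log-concave measures, the difficulty in both questions lies in obtaining constants independent of the dimension. Kannan, Lov\'asz and Simonovits \cite{KLS} conjectured that half-spaces determine the linear isoperimetric inequality up to an absolute factor. After a long development, which includes \cite{El,LV}, this was proved in 2026 \cite{SZ,BKL,BK}; see \cite{Mi26} for a short proof. Bizeul \cite{Bi} conjectured that linear functionals likewise determine the logarithmic Sobolev constant, and hence the Gaussian isoperimetric inequality. A proof is given in \cite{OA}.

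Each of these two theorems determines one number attached to the measure. The isoperimetric function contains much more. A convex body may look one-dimensional at one scale, $k$-dimensional at a finer one, and Gaussian in between, and half-spaces do not register these changes. At the opposite end, balls centered at boundary points govern the limit of vanishing volume in a fixed body \cite{RV}, but this statement is not uniform in the body. Round cylinders interpolate between slabs and balls. They are also the classical candidates for isoperimetric sets in a box \cite{Ro}.

The purpose of this paper is to show that round cylinders suffice, for every log-concave measure and for a wide class of profiles. The class contains the linear, the Gaussian and the power profiles, and is closed under maxima. The loss is an absolute constant, at all volumes simultaneously. The same argument recovers isoperimetric inequalities from Sobolev inequalities of arbitrary order, with dimension-free constants. We use the two theorems just quoted as tools, and do not reprove them.

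\section{An overview}\label{S:over}

Let $\mu$ be a log-concave probability measure on $\rn$, and let $P_\mu$ be the associated perimeter. We consider inequalities
\begin{equation}\label{iso}
P_\mu(E)\ge I(\mu(E))\qquad\text{if }\ 0<\mu(E)\le\tfrac12 .
\end{equation}
A \emph{cylinder} is a set $\{x:\dist(x,F)<r\}$, where $F$ is an affine subspace of codimension $k\in\{1,\dots,n\}$. Slabs correspond to $k=1$, and balls to $k=n$. We call $I$ \emph{admissible} if
\begin{equation}\label{adm}
I(s)=s\,h(s),\qquad h(s)=\sqrt{A(\log\tfrac1s)},
\end{equation}
for some convex non-decreasing function $A:[\log2,\infty)\to[0,\infty)$. Examples are
\[
s,\qquad s\big(\log\tfrac1s\big)^{\gamma}\ \ (\gamma\ge\tfrac12),\qquad s^\alpha\ \ (0\le\alpha<1),\qquad
s\big((v/s)^{2/k}-1\big)_+^{1/2}.
\]
The last one describes a space which looks $k$-dimensional below the volume $v$. Positive multiples and finite-valued suprema of admissible functions are admissible. Our main result says that if \eqref{iso} holds for cylinders, then it holds for all sets with $cI$ in place of $I$.

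This does not follow from the known criteria. In the box $(0,L)\times(0,1)^{n-1}$, with $L$ large, both the linear and the Gaussian isoperimetric constants are of order $1/L$. Yet sets of relative volume $s<1/L$ satisfy $P_\mu(E)\ge cs\sqrt{\log(1/(Ls))}$. Nor can one use E.~Milman's passage from concentration to isoperimetry \cite{Mi10}. Its output is at best a multiple of $s\log(1/s)$, so it never produces a power profile.

The information in question is carried by the entropy--energy inequalities
\begin{equation}\label{dlsi}
\Ent_\mu(u^2)\le\lambda\int|\nabla u|^2\,d\mu+\beta\int u^2\,d\mu .
\end{equation}
Roughly speaking, \eqref{dlsi} expresses Gaussian isoperimetry at length scale $\sqrt\lambda$ for sets of measure below $e^{-\beta}$. A constant factor may be lost in $\lambda$. It may not be lost in $\beta$, since that would raise the threshold volume to a power. We prove that \eqref{dlsi} can be tested on Gaussian functions of $\dist(\cdot,F)$, with no loss in $\beta$.

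The proof has two steps. First, a log-concave test function is switched off continuously. Whenever the resulting measure becomes wide in some direction, a Gaussian factor is inserted in that direction. This gains more entropy than it costs in energy, and it keeps the Poincar\'e constant bounded. In the end only the Gaussian factors remain.

Second, an arbitrary test function is split into subgaussian pieces, and each piece is approximated by a log-concave test function. The errors due to the splitting may be large. The key point is that they are bounded by a small multiple of the entropy that the splitting creates, and can therefore be absorbed.

\section{Log-concave measures, entropy and the isoperimetric function}\label{S:prel}

A \emph{log-concave measure} means a probability measure $d\mu=e^{-V}dx$ on $\rn$, where $V:\rn\to(-\infty,\infty]$ is convex. Such a measure has moments of all orders. Let $\Omega$ be the interior of its support. We set
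\[
P_\mu(E)=\int_{\Omega\cap\partial^ME}e^{-V}d\mathcal H^{n-1},\qquad
I_\mu(s)=\inf\{P_\mu(E):\mu(E)=s\},
\]
where $\partial^ME$ is the essential boundary of $E$. Using Minkowski content instead of $P_\mu$ leads to the same function $I_\mu$. It is concave and symmetric about $\frac12$ \cite{Mi09}, and hence non-decreasing on $(0,\frac12]$.

Tensors carry the Hilbert--Schmidt norm $|\cdot|$, and $\|\cdot\|$ applied to a matrix is the operator norm. The letters $c,C,C_1,\dots$ denote positive absolute constants. Constants written $c_m,C_m$ depend only on $m$.

For probability measures $\nu=g\rho$ and $\rho$, the relative entropy and the Fisher information are
\[
D(\nu|\rho)=\int\log g\,d\nu,\qquad J(\nu|\rho)=\int|\nabla\log g|^2\,d\nu .
\]
We write $\Ent_\rho(g)=\int g\log g\,d\rho-\int g\,d\rho\,\log\int g\,d\rho$, and denote by $W_2$ the quadratic transport distance. Recall the entropy inequality
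\begin{equation}\label{DV}
\int f\,d\nu\le D(\nu|\rho)+\log\int e^f\,d\rho .
\end{equation}
A random vector $X$, or its law, is \emph{$\kappa$-subgaussian} if
\[
\E e^{\langle\theta,X-\E X\rangle}\le e^{\kappa|\theta|^2/2}\qquad\text{for }\theta\in\rn .
\]

We use Pr\'ekopa's theorem, by which marginals and convolutions preserve log-concavity, the Gaussian logarithmic Sobolev inequality, and the following classical facts.

\begin{itemize}
\item[(F1)] A log-concave density on $\R$ with variance $v$ is bounded by $v^{-1/2}$ \cite[Lemma 5.5]{LoV}.
\item[(F2)] If $|e|=1$ and the density of $X$ is $e^{-\langle e,x\rangle^2/2}$ times a log-concave function, then $\Var\langle e,X\rangle\le1$ \cite{BrL}.
\item[(F3)] If the density of $\rho$ is $e^{-|x|^2/2t}$ times a log-concave function, then $\min\{\rho(E),1-\rho(E)\}\le\sqrt{\pi t/2}\,P_\rho(E)$ \cite{BaL}.
\end{itemize}

We also need the following three results. The first two are the recent theorems mentioned in the Introduction, and are at present available as preprints.

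\begin{thm}[\cite{SZ,BKL,BK,Mi26}]\label{T:KLS}
There is an absolute constant $C_K\ge1$ such that
\[
\Var_\rho f\le C_K\|\Cov\rho\|\int|\nabla f|^2\,d\rho
\]
for every log-concave measure $\rho$ and every locally Lipschitz $f\in L^2(\rho)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1 and Corollary 1.2]{OA}}]\label{T:OA}
There is an absolute constant $C_T$ such that, if $\rho$ is log-concave and $\kappa$-subgaussian, then
\[
W_2(\nu,\rho)^2\le C_T\,\kappa\,D(\nu|\rho)
\]
for every probability measure $\nu$ with finite second moment.
\end{thm}

The hypothesis in \cite{OA} is that $\E\exp(\langle e,X-\E X\rangle^2/a^2)\le2$ for all unit vectors $e$. A $\kappa$-subgaussian vector satisfies it with $a^2=4\kappa$.

\begin{thm}[HWI inequality; {\cite{OV}, \cite[Sections 9.4 and 10.4]{AGS}}]\label{T:HWI}
Let $\rho$ be log-concave, and let $\nu=u^2\rho$ be a probability measure, with $u$ Lipschitz and compactly supported. Then
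\[
D(\nu|\rho)\le D(\sigma|\rho)+W_2(\nu,\sigma)\sqrt{J(\nu|\rho)}
\]
for every probability measure $\sigma$ with finite second moment.
\end{thm}

The next lemma allows us to return from functions to sets. It is a variant of Ledoux's proof of Buser's inequality \cite{Le}, with Gaussian conditioning in place of the heat semigroup.

\begin{lemma}\label{L:buser}
Let $\mu$ be log-concave, $\mu(E)=s\in(0,\frac12]$ and $P_\mu(E)<\infty$. Then there is a bounded Lipschitz function $v$ such that
\[
0<\mu(\{v\ne0\})\le\tfrac32s,\qquad
\int|\nabla v|^2\,d\mu\le C\Big(\frac{P_\mu(E)}s\Big)^2\int v^2\,d\mu .
\]
\end{lemma}

\begin{proof}
Let $X\sim\mu$, let $Z$ be an independent standard Gaussian vector, and let $Y=X+\sqrt t\,Z$. Denote by $\mu^y$ the law of $X$ given $Y=y$. Set $g(y)=\mu^y(E)$ and $f(x)=\E g(x+\sqrt tZ)$. Then $0\le f\le1$ and $\int f\,d\mu=s$. Moreover $\nabla f(x)=t^{-1/2}\E[g(x+\sqrt tZ)Z]$, whence $|\nabla f|^2\le f/t$. By (F3),
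\[
\int_E(1-f)\,d\mu=\E\big[g(Y)(1-g(Y))\big]\le\sqrt{\pi t/2}\;\E P_{\mu^Y}(E)=\sqrt{\pi t/2}\,P_\mu(E).
\]
In particular $P_\mu(E)>0$. Choose $t$ so that the right-hand side equals $s/6$, and let $v=(f-\frac23)_+$. Then $\mu(\{v\ne0\})\le\frac32s$ and $\int v\,d\mu\ge s/6$, so that $\int v^2d\mu\ge s/54$. On the other hand, $\int|\nabla v|^2d\mu\le s/t$.
\end{proof}

\section{Main results}\label{S:main}

Throughout this section $n\ge1$ is arbitrary, and $\mu$ is a log-concave measure on $\rn$. The normalized Lebesgue measure on a bounded convex domain is included.

\begin{thm}\label{T:cyl}{\bf [Reduction to cylinders]}
There is an absolute constant $c>0$ with the following property. Let $I$ be admissible, and assume that \eqref{iso} holds whenever $E$ is a cylinder. Then
\[
P_\mu(E)\ge c\,I(\mu(E))
\]
for every measurable set $E$ with $0<\mu(E)\le\frac12$.
\end{thm}

Given an affine subspace $F$ and $\lambda>0$, let $\mu_{F,\lambda}$ be the probability measure proportional to $e^{-\dist(x,F)^2/2\lambda}\,d\mu(x)$.

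\begin{thm}\label{T:gauss}{\bf [Reduction to Gaussian functions]}
There is an absolute constant $C$ with the following property. Let $\lambda>0$ and $\beta\ge0$, and assume that
\begin{equation}\label{hyp}
D(\mu_{F,\lambda}|\mu)\le\lambda\,J(\mu_{F,\lambda}|\mu)+\beta+\codim F
\end{equation}
for every affine subspace $F$. Then
\begin{equation}\label{concl}
\Ent_\mu(u^2)\le C\lambda\int|\nabla u|^2\,d\mu+\beta\int u^2\,d\mu
\end{equation}
for every locally Lipschitz function $u\in L^2(\mu)$.
\end{thm}

The term $\codim F$ only weakens the assumption. It will be useful for higher-order derivatives.

Let $\beta_\mu(\lambda)\in[0,\infty]$ be the least $\beta$ for which \eqref{dlsi} holds. Theorem \ref{T:gauss} computes this function, up to an absolute dilation of its argument, through a finite-dimensional optimization problem.

\begin{corollary}\label{C:beta}{\bf [The optimal defect]}
Set
\[
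b_\mu(\lambda)=\sup_F\Big\{-\log\int e^{-\frac{\dist(x,F)^2}{2\lambda}}d\mu
-\frac3{2\lambda}\int\dist(x,F)^2\,d\mu_{F,\lambda}-\codim F\Big\},
\]
where $F$ ranges over all affine subspaces, $\rn$ included. Then
\[
\beta_\mu(C\lambda)\le b_\mu(\lambda)\le\beta_\mu(4\lambda)\qquad\text{for }\lambda>0 .
\]
\end{corollary}

We call $u$ \emph{cylindrical} if $u(x)=\varphi(\dist(x,F)^2)$, where $F\ne\rn$ is an affine subspace and $\varphi$ is smooth, non-increasing and compactly supported on $[0,\infty)$. Theorem \ref{T:cyl} will be deduced from the case $m=q=1$ of the next result.

\begin{thm}\label{T:conv}{\bf [Sobolev inequalities of any order imply isoperimetry]}
Let $m\in\N$ and $q\in[1,\infty)$, and let $I$ and $h$ be as in \eqref{adm}. Assume that
\begin{equation}\label{FK}
h\big(\mu(\{u\ne0\})\big)^m\,\|u\|_{L^q(\mu)}\le\|\nabla^mu\|_{L^q(\mu)}
\end{equation}
for every cylindrical $u$ with $0<\mu(\{u\ne0\})\le\frac12$. Then $I_\mu\ge c_mI$ on $(0,\frac12]$.
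\end{thm}

\begin{remark}
Half-spaces cannot replace cylinders in Theorem \ref{T:cyl}, even if the constant is allowed to depend on $n$. In a ball of $\rn$, $n\ge2$, half-spaces satisfy \eqref{iso} with a multiple of the admissible function $s^{(n-1)/(n+1)}$, whereas $I_\mu(s)$ is of order $s^{(n-1)/n}$ as $s\to0$.
\end{remark}

\begin{remark}
Let $I^{\cyl}_\mu(s)$ be the infimum of the perimeters of cylinders of measure $s$. Theorem \ref{T:cyl} says that, for every log-concave $\mu$, the greatest admissible minorants of $I_\mu$ and of $I_\mu^{\cyl}$ agree up to an absolute factor. We do not prove the stronger pointwise bound $I_\mu^{\cyl}\le CI_\mu$. In particular, the profiles $s(\log\frac1s)^\gamma$ with $0<\gamma<\frac12$ are not covered.
\end{remark}

\section{Higher-order Sobolev inequalities}\label{S:higher}

Fix a log-concave measure $\mu$ and a positive admissible function $I$, and set $S_0=\inf_{(0,1/2]}I_\mu/I$. Let $S_{m,q}$ be the largest $S$ such that \eqref{FK} holds, with $Sh$ in place of $h$, for all $m$-times weakly differentiable functions $u$ in $\Omega$ with $0<\mu(\{u\ne0\})\le\frac12$. Define $S^{\cyl}_{m,q}$ in the same way, using cylindrical functions only.

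\begin{thm}\label{T:equiv}{\bf [Equivalence of all orders]}
For every $m\in\N$ and $q\in[1,\infty)$,
\[
\tfrac1q\,S_0\le S_{m,q}\le S_{m,q}^{\cyl}\le C_m\,S_0 .
\]
\end{thm}

For $m=1$ and unrestricted test functions, dimension-free converses of this kind go back to Ledoux and E.~Milman \cite{Le,Mi09,Mi09b}. The new features here are the restriction to cylindrical functions and the arbitrary order.

In combination with \cite{CPS}, Theorem \ref{T:cyl} reduces embeddings of any order to two one-dimensional matters: the distribution of the distance to an affine subspace, and an inequality for a kernel operator. We refer to \cite[Section 3]{CPS} for rearrangement-invariant function norms and the spaces built upon them.

\begin{corollary}\label{C:ri}{\bf [Dimension-free embeddings]}
Let $I$ be positive, non-decreasing and admissible, and set $I(s)=I(\frac12)$ for $s\in[\frac12,1]$. Assume that \eqref{iso} holds for cylinders. Let $m\in\N$, and let $\|\cdot\|_{X(0,1)}$ and $\|\cdot\|_{Y(0,1)}$ be rearrangement-invariant function norms such that
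\[
\bigg\|\int_t^1\frac{f(s)}{I(s)}\Big(\int_t^s\frac{dr}{I(r)}\Big)^{m-1}ds\bigg\|_{Y(0,1)}\le K\|f\|_{X(0,1)}
\]
for all $f\ge0$. Then
\[
\|u\|_{Y(\Omega,\mu)}\le C_mK\,\|\nabla^mu\|_{X(\Omega,\mu)}
\]
for every $m$-times weakly differentiable $u$ with $\mu(\{u\ne0\})\le\frac12$.
\end{corollary}

\section{From Gaussian to log-concave test functions}\label{S:A}

Conditioning on Gaussian observations in order to reduce the covariance is the mechanism of Eldan's stochastic localization \cite{El,LV}. Here at most $n$ scalar observations are made, along a deterministic deformation of the test function.

\begin{prop}\label{P:A}
There is an absolute constant $C_1\ge1$ with the following property. Assume that \eqref{hyp} holds with $\lambda=1$. Let $\Psi$ be a convex function on $\rn$ whose gradient is $\frac12$-Lipschitz, and such that $\sigma=e^{-\Psi}\mu$ is a probability measure. Then
\[
D(\sigma|\mu)\le\beta+C_1J(\sigma|\mu).
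\]
\end{prop}

\begin{proof}
We may assume that $\Psi$ is bounded below and that $\nabla\Psi$ is $1$-Lipschitz. Indeed, add $\varepsilon|x|^2$ to $\Psi$, renormalize, and let $\varepsilon\to0$ by dominated convergence.

For an affine subspace $F$, let $Q_F=\frac12\dist(\cdot,F)^2$, and note that $|\nabla Q_F|^2=2Q_F$. For $t\in[0,1]$, let $\rho_{t,F}$ be the log-concave measure proportional to $e^{-t\Psi-Q_F}\mu$. Set
\[
R=10^4,\qquad M=C_KR,\qquad\Lambda(t)=4M(e^{2Mt}-1),
\]
so that $\Lambda(0)=0$ and $\Lambda'=2M\Lambda+8M^2$. Define
\[
\mathcal F(t,F)=D(\rho_{t,F}|\mu)-\int\Big((1+t)|\nabla Q_F|^2+\Lambda(t)|\nabla\Psi|^2\Big)d\rho_{t,F}-\codim F .
\]
By \eqref{hyp}, $\mathcal F(0,F)\le\beta$ for every $F$. The conclusion, with $C_1=\Lambda(1)$, is the inequality $\mathcal F(1,\rn)\le\beta$. Since $\Psi$ is bounded below and grows at most quadratically, both $\mathcal F(t,F)$ and $\Cov\rho_{t,F}$ are continuously differentiable in $t$.

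\smallskip
\emph{Claim 1. If $\|\Cov\rho_{t,F}\|\le R$, then $\partial_t\mathcal F(t,F)\le0$.}

Write $\rho=\rho_{t,F}$, $Q=Q_F$, $a=\|\nabla\Psi\|_{L^2(\rho)}$ and $b=\|\nabla Q\|_{L^2(\rho)}$. We have
\[
\partial_t\int f\,d\rho=-\Cov_\rho(f,\Psi),\qquad\partial_tD(\rho|\mu)=\Cov_\rho(t\Psi+Q,\Psi).
\]
Therefore
\[
\partial_t\mathcal F=\Cov_\rho\big(t\Psi+(3+2t)Q+\Lambda|\nabla\Psi|^2,\;\Psi\big)-b^2-\Lambda'a^2 .
\]
By Theorem \ref{T:KLS}, $|\Cov_\rho(f,\Psi)|\le Ma\|\nabla f\|_{L^2(\rho)}$. Also $\big|\nabla|\nabla\Psi|^2\big|\le2|\nabla\Psi|$ a.e. Hence
\[
\partial_t\mathcal F\le M(a^2+5ab+2\Lambda a^2)-b^2-\Lambda'a^2
\le\big(M+\tfrac{25}4M^2+2M\Lambda-\Lambda'\big)a^2\le0 .
\]

\emph{Claim 2. If $\|\Cov\rho_{t,F}\|\ge R$, then there is an affine subspace $F'\subset F$ with $\codim F'=\codim F+1$ and $\mathcal F(t,F')\ge\mathcal F(t,F)$.}

Let $X\sim\rho_{t,F}$. By (F2), $\Var\langle e,X\rangle\le1$ for unit vectors $e$ orthogonal to $F$. Hence there is a unit vector $e$ parallel to $F$ such that $\langle e,X\rangle$ has standard deviation at least $\sqrt R-1=99$. Let $Y=\langle e,X\rangle+Z$, where $Z$ is an independent standard Gaussian variable, and set $F_y=F\cap\{\langle e,x\rangle=y\}$. Since
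\[
Q_{F_y}(x)=Q_F(x)+\tfrac12(\langle e,x\rangle-y)^2,
\]
the law of $X$ given $Y=y$ is $\rho_{t,F_y}$. By the chain rule for entropy,
\[
\E D(\rho_{t,F_Y}|\mu)=D(\rho_{t,F}|\mu)+N,
\]
where $N$ is the mutual information of $X$ and $Y$, that is, the difference between the differential entropies of $Y$ and $Z$. By (F1), the density of $Y$ is at most $1/99$. Thus $N\ge\log99-\frac12\log(2\pi e)>3$. Moreover, $\E|\nabla Q_{F_Y}(X)|^2=\E|\nabla Q_F(X)|^2+1$, while the average of the term involving $\nabla\Psi$ is unchanged. Consequently,
\[
\E\mathcal F(t,F_Y)=\mathcal F(t,F)+N-(1+t)-1>\mathcal F(t,F),
\]
and Claim 2 follows.

\smallskip
We now prove that $\mathcal F(t,F)\le\beta$ for all $t$, by downward induction on $\codim F$. If $\|\Cov\rho_{t',F}\|<R$ for all $t'\in[0,t]$, then Claim 1 gives $\mathcal F(t,F)\le\mathcal F(0,F)\le\beta$. By (F2), this is always the case when $\codim F=n$. Otherwise, let $t'$ be the largest point of $[0,t]$ at which $\|\Cov\rho_{t',F}\|\ge R$. The two claims and the induction hypothesis give
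\[
\mathcal F(t,F)\le\mathcal F(t',F)\le\mathcal F(t',F')\le\beta .\qedhere
\]
\end{proof}

\section{From log-concave to arbitrary test functions}\label{S:B}

We first approximate a nearly subgaussian measure by a log-concave perturbation of the reference measure. The construction is a regularized maximum likelihood problem. That the log-concave maximum likelihood fit is dominated by its data in the convex order is an observation of \cite{DSS}. The regularization is the one which occurs in the duality theory of barycentric transport costs \cite{GRST}.

\begin{lemma}\label{L:proj}
There is an absolute constant $C_2\ge1$ with the following property. Let $\rho$ and $\nu$ be as in Theorem \ref{T:HWI}, and let $\tilde\nu$ be a compactly supported $\kappa$-subgaussian probability measure. Then there is a convex function $\Psi$, with $\frac1\kappa$-Lipschitz gradient, such that the probability measure $\sigma$ proportional to $e^{-\Psi}\rho$ satisfies
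\[
W_2(\nu,\sigma)+\kappa\sqrt{J(\sigma|\rho)}\le C_2\Big(\kappa\sqrt{J(\nu|\rho)}+W_2(\nu,\tilde\nu)\Big).
\]
\end{lemma}

\begin{proof}
Let $B$ be a closed ball containing the support of $\tilde\nu$. Consider proper lower semicontinuous convex functions $\Phi$ which equal $\infty$ outside $B$, and their Moreau envelopes
\[
\Phi_\kappa(x)=\min_y\Big\{\Phi(y)+\frac{|x-y|^2}{2\kappa}\Big\}.
\]
The minimum is attained at a unique point $Tx\in B$. The function $\Phi_\kappa$ is convex, and its gradient $(x-Tx)/\kappa$ is $\frac1\kappa$-Lipschitz. We minimize
\[
\mathcal G(\Phi)=\int\Phi\,d\tilde\nu+\log\int e^{-\Phi_\kappa}d\rho .
\]
Since $\mathcal G$ is invariant under addition of constants, we normalize by $\min\Phi=0$. Then $0\le\Phi_\kappa(x)\le\max_{y\in B}|x-y|^2/2\kappa$, and the infimum of $\mathcal G$ is finite. A minimizing sequence $\Phi_j$ has a subsequence which $\Gamma$-converges on the compact set $B$. Its limit $\Phi$ belongs to the same class, $\Phi\le\liminf\Phi_j$, and $(\Phi_j)_\kappa\to\Phi_\kappa$ pointwise. By Fatou's lemma and dominated convergence, $\Phi$ is a minimizer. Set $\Psi=\Phi_\kappa$, and define $\sigma$ accordingly.

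\emph{First variation.} Let $G:\rn\to\R$ be convex. For $\varepsilon\in(0,\frac12]$, set $\Phi^\varepsilon=(1-\varepsilon)\Phi+\varepsilon G$, and let $T_\varepsilon x$ be the corresponding minimum point. Comparing the two minimum problems gives
\[
(G-\Phi)(T_\varepsilon x)\le\frac{\Phi^\varepsilon_\kappa(x)-\Phi_\kappa(x)}\varepsilon\le(G-\Phi)(Tx).
\]
Both outer terms are $O(1+|x|^2)$, uniformly in $\varepsilon$. It follows that $\Phi(T_\varepsilon x)+|x-T_\varepsilon x|^2/2\kappa\to\Phi_\kappa(x)$ as $\varepsilon\to0$. By strong convexity $T_\varepsilon x\to Tx$, and then $\Phi(T_\varepsilon x)\to\Phi(Tx)$. The functions $\Phi^\varepsilon_\kappa$ are uniformly bounded below, so we may differentiate $\mathcal G(\Phi^\varepsilon)$ at $\varepsilon=0^+$ by dominated convergence. This gives
\[
\int(G-\Phi)\circ T\,d\sigma\le\int(G-\Phi)\,d\tilde\nu .
\]
Taking $G=0$, and then replacing $G$ by large multiples of itself, we obtain
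\begin{equation}\label{opt}
\int\Phi\,d\tilde\nu\le\int\Phi\circ T\,d\sigma,\qquad\qquad
\int G\circ T\,d\sigma\le\int G\,d\tilde\nu .
\end{equation}

\emph{The measure $\sigma$ is subgaussian.} Let $X\sim\sigma$, and write $X=TX+\kappa\nabla\Psi(X)$. By the second inequality in \eqref{opt}, the vector $TX$ has the same mean as $\tilde\nu$ and is $\kappa$-subgaussian. Next, for $\eta\in\rn$,
\[
\langle\eta,\nabla\Psi(x)\rangle\le\Psi(x)-\Psi(x-\eta)+\frac{|\eta|^2}{2\kappa}.
\]
By Pr\'ekopa's theorem, $H(\eta)=\log\int e^{-\Psi(x-\eta)}d\rho(x)$ is concave. Also $\nabla H(0)=\E\nabla\Psi(X)$. Hence
\[
\log\E e^{\langle\eta,\nabla\Psi(X)\rangle}\le H(\eta)-H(0)+\frac{|\eta|^2}{2\kappa}
\le\langle\eta,\E\nabla\Psi(X)\rangle+\frac{|\eta|^2}{2\kappa}.
\]
Thus $\kappa\nabla\Psi(X)$ is $\kappa$-subgaussian as well. By the Cauchy--Schwarz inequality, $\sigma$ is $4\kappa$-subgaussian.

\emph{Conclusion.} Set $W=W_2(\nu,\sigma)$ and $w=W_2(\nu,\tilde\nu)$. By the definition of $\sigma$,
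\[
D(\nu|\sigma)=D(\nu|\rho)-D(\sigma|\rho)+\int\Psi\,d\nu-\int\Psi\,d\sigma .
\]
By the definition of $\Psi$,
\[
\int\Psi\,d\nu\le\int\Phi\,d\tilde\nu+\frac{w^2}{2\kappa},\qquad
\int\Psi\,d\sigma=\int\Phi\circ T\,d\sigma+\frac\kappa2J(\sigma|\rho).
\]
Combine these relations with the first inequality in \eqref{opt}. Bound $D(\nu|\sigma)$ from below by Theorem \ref{T:OA}, and $D(\nu|\rho)-D(\sigma|\rho)$ from above by Theorem \ref{T:HWI}. The result is
\[
\frac{W^2}{4C_T\kappa}+\frac\kappa2J(\sigma|\rho)\le W\sqrt{J(\nu|\rho)}+\frac{w^2}{2\kappa},
\]
and the lemma follows by Young's inequality.
\end{proof}

Next we split an arbitrary measure into nearly subgaussian pieces, by means of a log-concave partition of unity. The variational problem below and its optimality condition are classical in the theory of mixture likelihoods \cite{Li} and in rate--distortion theory. The property that matters most for us is (iii): the energy of the partition is controlled by the entropy it creates.

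\begin{lemma}\label{L:split}
Let $\nu$ be a compactly supported probability measure on $\rn$, and let $0<\tau\le\kappa/4$. Then there exist a probability measure $\pi$ on $\rn$ and a measurable family of smooth convex functions $U_a$, $a\in\rn$, with $\frac1\tau$-Lipschitz gradients, such that:

\textup{(i)} $\int e^{-U_a(x)}d\pi(a)=1$ for every $x$, and $\nu_a=e^{-U_a}\nu$ is a probability measure for $\pi$-a.e.\ $a$;

\textup{(ii)} for $\pi$-a.e.\ $a$, the image of $\nu_a$ under $x\mapsto x-\tau\nabla U_a(x)$ is $\kappa$-subgaussian;

\textup{(iii)} the quantity $N=\int D(\nu_a|\nu)\,d\pi(a)$ is finite, and
\[
\kappa\iint|\nabla U_a|^2\,d\nu_a\,d\pi(a)\le8N .
\]
\end{lemma}

\begin{proof}
Let $\gamma_x$ be the Gaussian measure with mean $x$ and covariance $\tau\operatorname{Id}$, and let $\nu'=\int\gamma_x\,d\nu(x)$. For a nonnegative measure $\pi$ of mass at most $1$, set
\[
f_\pi(y)=\int e^{-|y-a|^2/2\kappa}\,d\pi(a),\qquad\mathcal L(\pi)=\int\log f_\pi\,d\nu' .
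\]
We have $f_\pi\le1$, and $f_\pi(y)$ is continuous in $\pi$ for the vague topology. By Fatou's lemma, $\mathcal L$ is upper semicontinuous. Since $\mathcal L(\delta_0)>-\infty$, it attains a finite maximum at some $\pi$, which necessarily has mass $1$. Set
\[
\ell_a(y)=e^{-|y-a|^2/2\kappa}/f_\pi(y).
\]
Then $\int\ell_a(y)\,d\pi(a)=1$. Differentiating $\mathcal L((1-\varepsilon)\pi+\varepsilon\delta_a)$ at $\varepsilon=0^+$, by monotone convergence, shows that
\[
\int\ell_a\,d\nu'\le1\qquad\text{for every }a\in\rn .
\]
Integration with respect to $\pi$ shows that equality holds for $\pi$-a.e.\ $a$. For such $a$, the probability measure $\nu_a'=\ell_a\nu'$ satisfies
\begin{equation}\label{subg}
\int e^{\langle\theta,y-a\rangle-\kappa|\theta|^2/2}\,d\nu_a'(y)=\int\ell_{a+\kappa\theta}\,d\nu'\le1\qquad\text{for }\theta\in\rn .
\end{equation}
Hence $\nu_a'$ has mean $a$ and is $\kappa$-subgaussian. In particular, $\pi$ has a finite second moment.

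The function $\ell_a$ is the exponential of an affine function divided by a Laplace transform, so it is log-concave. Define
\[
e^{-U_a(x)}=\int\ell_a\,d\gamma_x .
\]
Then (i) holds, and $U_a$ is convex by Pr\'ekopa's theorem. Differentiation shows that the probability measure $\gamma_{x,a}=e^{U_a(x)}\ell_a\gamma_x$ has mean $x-\tau\nabla U_a(x)$ and covariance $\tau\operatorname{Id}-\tau^2\nabla^2U_a(x)$. Thus $\nabla^2U_a\le\tau^{-1}\operatorname{Id}$. Since $\int\gamma_{x,a}\,d\nu_a(x)=\nu_a'$, assertion (ii) follows from \eqref{subg} and Jensen's inequality.

It remains to prove (iii). Set
\[
S=\iint|\nabla U_a|^2d\nu_a\,d\pi,\qquad
S'=\iint|\nabla\log\ell_a|^2d\nu_a'\,d\pi,\qquad
N'=\int D(\nu_a'|\nu')\,d\pi .
\]
Since $\ell_a\le1/f_\pi$, we have $N'\le-\mathcal L(\pi)<\infty$. Moreover,
\[
N'-N=\iint D(\gamma_{x,a}|\gamma_x)\,d\nu_a(x)\,d\pi(a).
\]
Bound the integrand from below by \eqref{DV} applied to linear functions, and from above by the Gaussian logarithmic Sobolev inequality. This gives
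\begin{equation}\label{NN}
\tfrac\tau2S\le N'-N\le\tfrac\tau2S' .
\end{equation}

Now let $(a,b,Y)$ have the law $\ell_a(y)\ell_b(y)\,d\pi(a)\,d\pi(b)\,d\nu'(y)$. Given $Y$, the variables $a$ and $b$ are independent and identically distributed, and $\kappa\nabla\log\ell_a(Y)=a-\E[a\,|\,Y]$. Consequently,
\[
\Delta:=\E|a-b|^2=2\kappa^2S' .
\]
The identity $\langle Y-a,b-a\rangle+\langle Y-b,a-b\rangle=|a-b|^2$ and symmetry give $\E\langle Y-a,b-a\rangle=\Delta/2$. The entropy of the law of $(a,b,Y)$ relative to $\ell_a(y)\,d\pi(a)\,d\pi(b)\,d\nu'(y)$ equals $N'$. Under the latter measure, the function
\[
\frac{\langle y-a,b-a\rangle}{2\kappa}-\frac{|b-a|^2}{8\kappa}
\]
has exponential integral at most $1$, by \eqref{subg} with $\theta=(b-a)/2\kappa$. Hence \eqref{DV} yields $\Delta/8\kappa\le N'$, that is,
\[
\kappa S'\le4N' .
\]
Since $\tau\le\kappa/4$, inequality \eqref{NN} now gives $N'\le N+\frac12N'$. Therefore $\kappa S\le\kappa S'\le4N'\le8N$.
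\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[{\bf Proof of Theorem \ref{T:gauss}}]
By dilation, we may assume that $\lambda=1$. By multiplication with cutoff functions and Fatou's lemma, it suffices to consider a compactly supported Lipschitz function $u$ with $\int u^2d\mu=1$. Let $\nu=u^2\mu$. With $C_1$ and $C_2$ as in Proposition \ref{P:A} and Lemma \ref{L:proj}, set
\[
\delta=\frac1{32C_2},\qquad\tau=9C_1C_2,\qquad\kappa=\frac\tau\delta .
\]
Apply Lemma \ref{L:split} to $\nu$. For $\pi$-a.e.\ $a$, the integral $\int e^{-U_a}d\mu$ is finite, by part (i). Fix such an $a$, for which the other assertions of (i) and (ii) also hold. Let $\mu_a$ be the log-concave measure proportional to $e^{-U_a}\mu$, and set
\[
J_a=J(\nu_a|\mu_a),\qquad S_a=\int|\nabla U_a|^2d\nu_a,\qquad r_a=\sqrt{J_a}+\delta\sqrt{S_a}.
\]
The density of $\nu_a$ relative to $\mu_a$ is a multiple of $u^2$. Since $\int\nu_a\,d\pi(a)=\nu$, we have
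\begin{equation}\label{avg}
\int J_a\,d\pi=J(\nu|\mu),\qquad\kappa\int S_a\,d\pi\le8N,\qquad\int D(\nu_a|\mu)\,d\pi=D(\nu|\mu)+N .
\end{equation}

By part (ii), the measure $\nu_a$ is within $W_2$-distance $\tau\sqrt{S_a}$ of a compactly supported $\kappa$-subgaussian measure. Lemma \ref{L:proj}, applied with $\rho=\mu_a$, provides a probability measure $\sigma_a$ proportional to $e^{-\Psi_a-U_a}\mu$ such that
\begin{equation}\label{close}
W_2(\nu_a,\sigma_a)+\kappa\sqrt{J(\sigma_a|\mu_a)}\le C_2\kappa\,r_a .
\end{equation}
It is essential that the reference measure here is $\mu_a$ and not $\mu$, since this is what produces the small factor $\delta$ in $r_a$.

As $\nabla U_a$ is $\frac1\tau$-Lipschitz and $\sqrt{S_a}\le r_a/\delta$,
\begin{align*}
\sqrt{J(\sigma_a|\mu)}&\le\sqrt{J(\sigma_a|\mu_a)}+\|\nabla U_a\|_{L^2(\sigma_a)}\\
&\le C_2r_a+\sqrt{S_a}+\frac{W_2(\nu_a,\sigma_a)}\tau\le\frac{3C_2r_a}\delta .
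\end{align*}
The function $\Psi_a+U_a$ is convex, and its gradient has Lipschitz constant at most $\frac1\kappa+\frac1\tau\le\frac12$. Proposition \ref{P:A} therefore gives
\[
D(\sigma_a|\mu)\le\beta+\frac{9C_1C_2^2}{\delta^2}\,r_a^2=\beta+\frac{C_2\kappa}\delta\,r_a^2 .
\]
Also $\sqrt{J(\nu_a|\mu)}\le\sqrt{J_a}+\sqrt{S_a}\le r_a/\delta$. By Theorem \ref{T:HWI} and \eqref{close},
\[
D(\nu_a|\mu)\le\beta+\frac{2C_2\kappa}\delta\,r_a^2\le\beta+\frac{4C_2\kappa}\delta\,J_a+4C_2\delta\,\kappa S_a .
\]
Integrate with respect to $\pi$, and use \eqref{avg} and $32C_2\delta=1$. We obtain
\[
D(\nu|\mu)+N\le\beta+\frac{4C_2\kappa}\delta\,J(\nu|\mu)+N .
\]
Since $N<\infty$ and $J(\nu|\mu)=4\int|\nabla u|^2d\mu$, this proves \eqref{concl}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{C:beta}}]
The expression in braces equals $D(\mu_{F,\lambda}|\mu)-\lambda J(\mu_{F,\lambda}|\mu)-\codim F$, and it vanishes for $F=\rn$. Hence the first inequality is Theorem \ref{T:gauss}. The second follows on testing \eqref{dlsi}, with $4\lambda$ in place of $\lambda$, on the function $e^{-\dist(x,F)^2/4\lambda}$.
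\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:conv}}]
\emph{Step 1.} We show that
\begin{equation}\label{cheeger}
(I_\mu(s)/s)^2\ge c_mA(\log2)\qquad\text{for }s\in(0,\tfrac12].
\end{equation}
Let $X\sim\mu$, and let $e$ be a unit vector with $\Var\langle e,X\rangle=\|\Cov\mu\|=:d^2$. By Chebyshev's inequality, $\langle e,X\rangle$ lies in some interval of length $d/4$ with probability at least $3/64$. Let $y$ be its midpoint. Choose a cylindrical function $u$ which equals $1$ for $|\langle e,x\rangle-y|\le d/8$, vanishes for $|\langle e,x\rangle-y|\ge d/4$, and satisfies $|\nabla^mu|\le C_md^{-m}$. By (F1), $\mu(\{u\ne0\})\le\frac12$. Since $h$ is non-increasing, \eqref{FK} gives $A(\log2)\le C_md^{-2}$.

If $v$ is as in Lemma \ref{L:buser}, then $\mu(\{v\ne0\})\le\frac34$. Theorem \ref{T:KLS} thus gives
\[
\int v^2d\mu\le4\Var_\mu v\le4C_Kd^2\int|\nabla v|^2d\mu .
\]
Hence $I_\mu(s)/s\ge c/d$, and \eqref{cheeger} follows.

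\smallskip
\emph{Step 2.} Assume that $A(p)\ge\alpha(p-\beta)$ for all $p\ge\log2$, where $\alpha>0$ and $\beta\ge\log2$. We show that
\begin{equation}\label{line}
(I_\mu(s)/s)^2\ge c_m\,\alpha\big(\log\tfrac1s-\beta\big)\qquad\text{for }s\in(0,\tfrac12].
\end{equation}
A dilation of $\rn$ by the factor $r$ divides $h$ and $I_\mu$ by $r$, and $\alpha$ by $r^2$. We may therefore assume that $\alpha$ equals a constant $\alpha_m$, depending only on $m$, which is specified below.

Let $F$ be an affine subspace of codimension $k\ge1$, and set
\[
Q=\tfrac12\dist(\cdot,F)^2,\qquad Z=\int e^{-Q}d\mu,\qquad b=\int Q\,d\mu_{F,1}.
\]
Then $D(\mu_{F,1}|\mu)=-b-\log Z$ and $J(\mu_{F,1}|\mu)=2b$. Fix a smooth non-increasing function $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and consider the cylindrical function
\[
u=\chi(Q-2b)\,e^{-Q/q}.
\]
By Markov's inequality, $\int u^qd\mu\ge Z/2$. The measure $s_0=\mu(\{u\ne0\})$ is at most $e^{2b+1}Z$, so that
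\begin{equation}\label{s0}
D(\mu_{F,1}|\mu)\le\log\tfrac1{s_0}+b+1 .
\end{equation}

Since $Q$ is quadratic, $\nabla^mu$ is a sum of boundedly many terms, their number depending only on $m$. Each is a tensor product of $j$ copies of $\nabla^2Q$ and $m-2j$ copies of $\nabla Q$, multiplied by a scalar bounded by $C_me^{-Q/q}$. We have $|\nabla^2Q|=\sqrt k$, and $|\nabla Q|^2\le4b+2$ on the support of $u$. Hence
\[
|\nabla^mu|\le C_m(b+k)^{m/2}e^{-Q/q}.
\]
Consequently, there is $\alpha_m$ such that
\[
\|\nabla^mu\|_{L^q(\mu)}\le\big(\alpha_m(b+k)\big)^{m/2}\|u\|_{L^q(\mu)} .
\]
If $s_0\le\frac12$, then \eqref{FK} gives $A(\log\frac1{s_0})\le\alpha_m(b+k)$, and so $\log\frac1{s_0}\le\beta+b+k$. The last inequality also holds if $s_0>\frac12$, because $\beta\ge\log2$. By \eqref{s0}, assumption \eqref{hyp} is satisfied with $\lambda=1$ and with $\beta+1$ in place of $\beta$.

Apply Theorem \ref{T:gauss} to the function $v$ of Lemma \ref{L:buser}. By Jensen's inequality, $\Ent_\mu(v^2)\ge\log\frac2{3s}\int v^2d\mu$. It follows that
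\[
(I_\mu(s)/s)^2\ge c\big(\log\tfrac1s-\beta-2\big)\qquad\text{for }s\in(0,\tfrac12].
\]
Use this with $e^{-2}s$ in place of $s$, and recall that $I_\mu(s)\ge I_\mu(e^{-2}s)$. Inequality \eqref{line} follows.

\smallskip
\emph{Step 3.} For $s=\frac12$, the conclusion is \eqref{cheeger}. Let $s<\frac12$, and let $L$ be a supporting line of $A$ at $p_0=\log\frac1s$, with slope $\alpha\ge0$. If $\alpha=0$, then $A(p_0)\le A(\log2)$, and \eqref{cheeger} applies. If $\alpha>0$ and $L(\log2)\le0$, then $L(p)=\alpha(p-\beta)$ with $\beta\ge\log2$, and \eqref{line} applies. In the remaining case, \eqref{line} holds with $\beta=\log2$, and
\[
A(p_0)\le A(\log2)+\alpha(p_0-\log2).
\]
We then add \eqref{cheeger} and \eqref{line}. In all cases, $(I_\mu(s)/s)^2\ge c_mA(p_0)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T:cyl}}]
Let $u$ be cylindrical, with $s=\mu(\{u\ne0\})\in(0,\frac12]$. For $t>0$, the set $\{u>t\}$ is empty or is a cylinder of measure at most $s$. Since $h$ is non-increasing, the coarea formula gives
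\[
\int|\nabla u|\,d\mu=\int_0^\infty P_\mu(\{u>t\})\,dt\ge h(s)\int_0^\infty\mu(\{u>t\})\,dt=h(s)\int u\,d\mu .
\]
Apply Theorem \ref{T:conv} with $m=q=1$.
\end{proof}

\section{Proofs of the higher-order Sobolev inequalities}\label{S:proofs2}

If $u$ is $m$-times weakly differentiable and $0\le j<m$, then $|\nabla^ju|$ vanishes a.e.\ on $\{u=0\}$, and $\big|\nabla|\nabla^ju|\big|\le|\nabla^{j+1}u|$ a.e. First-order inequalities can therefore be iterated without any factor depending on $n$.

\begin{proof}[{\bf Proof of Theorem \ref{T:equiv}}]
The second inequality is trivial. The third is Theorem \ref{T:conv}, applied to the admissible function $S^{\cyl}_{m,q}I$. For the first, let $v\ge0$ be bounded and weakly differentiable, with $\mu(\{v\ne0\})\le s\le\frac12$. The coarea formula for $v^q$ and H\"older's inequality give
\[
S_0h(s)\int v^q\,d\mu\le q\int v^{q-1}|\nabla v|\,d\mu\le q\,\|v\|_{L^q(\mu)}^{q-1}\|\nabla v\|_{L^q(\mu)} .
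\]
By truncation, $S_0h(s)\|v\|_{L^q(\mu)}\le q\|\nabla v\|_{L^q(\mu)}$ for unbounded $v$ as well. Apply this to $v=|\nabla^ju|$, for $j=0,\dots,m-1$.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{C:ri}}]
By Theorem \ref{T:cyl}, $I_\mu\ge cI$ on $(0,\frac12]$. We follow the proof of \cite[Theorem 5.1]{CPS} and keep track of the constants. Let $X_{j,I}$ be the optimal target norms of \cite[Theorem 5.4]{CPS}.

If $\mu(\{v\ne0\})\le\frac12$, then the decreasing rearrangement of $v$ can be written as $v^*(t)=\int_t^1f(s)I(s)^{-1}ds$, where $f=-I\,(v^*)'$. The P\'olya--Szeg\H o principle \cite{MM} gives $\|f\|_{X(0,1)}\le C\|\nabla v\|_{X(\Omega,\mu)}$. Hence
\[
\|v\|_{X_{1,I}(\Omega,\mu)}\le C\|\nabla v\|_{X(\Omega,\mu)}
\]
for every rearrangement-invariant norm $X$. Apply this successively to $|\nabla^{m-1}u|,\dots,|u|$. By \cite[Theorem 9.5]{CPS}, the $m$-fold iterate of the operation $X\mapsto X_{1,I}$ is equivalent to $X_{m,I}$, with constants depending only on $m$. Finally, the duality argument of \cite[Proposition 8.3]{CPS} shows that $\|\cdot\|_{Y(0,1)}\le K\|\cdot\|_{X_{m,I}(0,1)}$.
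\end{proof}

\end{document}
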